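\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}

\title[Instability of fractional interfaces of small order]
{Instability of fractional interfaces of small order\\ and concavity of the isoperimetric profile\\ on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stable critical points of fractional energies of small order $s$ on a closed Riemannian manifold. We prove that, below a threshold depending only on the manifold, there is no stable $s$-minimal hypersurface, no nontrivial local minimizer of the $s$-perimeter, and no nonconstant stable solution of $(-\Delta)^{s/2}u=f(u)$, whatever the nonlinearity $f$. In the same range the fractional isoperimetric profile is strictly concave. No curvature assumption and no energy bound are needed.

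The proofs rest on a monotonicity estimate that uses no equation. For every $s\in(0,1)$, it also gives $BV$ estimates for stable solutions in terms of their $L^1$ norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

As the order of a fractional perimeter tends to zero, the interactions at large distance dominate the geometry of the interface. This paper determines the effect of these interactions on stable interfaces in a compact ambient space.

Let $M$ be a closed connected Riemannian manifold of dimension $N\ge2$, with heat kernel $p_t$. For $s\in(0,1)$ and $E\subset M$ measurable, the $s$-perimeter of $E$ is
\[
\Per_s(E):=\int_E\int_{M\setminus E}K_s(x,y)\ud y\ud x,\qquad
K_s(x,y):=\int_0^\infty p_t(x,y)\frac{\ud t}{t^{1+s/2}}.
\]
In $\R^N$ this is a multiple of the functional of Caffarelli, Roquejoffre and Savin \cite{CRS10}. On closed manifolds it was used by Caselli, Florit-Simon and Serra \cite{CFS} to prove a nonlocal version of Yau's conjecture. Stability is central to the whole theory. It gives perimeter bounds \cite{CSV19,CCS}, and it forces cones to be flat in $\R^3$ for every $s$ \cite{Tho26} and up to $\R^7$ for $s$ close to one \cite{DSTV26}. For small $s$ a singular minimizing cone exists in $\R^7$ \cite{Pal26}.

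\medskip
In a Euclidean domain with prescribed exterior datum, $s\Per_s$ converges as $s\to0^+$ to an affine function of the volume \cite{DFPV13}. De Luca, Palatucci, Piccinini and Ponsiglione \cite{DLPPP26} computed the next term of the $\Gamma$-expansion and showed how it selects the minimizers. Tsiamis \cite{Tsi26} obtained a compactness theory for stable cones in the same limit. On a closed manifold the leading term is different: by Caselli and Gennaioli \cite{CG24}, for sets of finite fractional perimeter,
\begin{equation}\label{zero}
\lim_{s\to0^+}s\Per_s(E)=\frac{2|E|(|M|-|E|)}{|M|}.
\end{equation}
This function of the volume is strictly concave, which suggests that interfaces of small order are unstable. An expansion of the energy cannot prove this. It does not control second variations, and \eqref{zero} is not uniform on sets that oscillate or concentrate as $s\to0^+$.

In the local theory, such conclusions depend on curvature. Stable solutions of $-\Delta u=f(u)$ are constant in convex domains with Neumann conditions \cite{CH78,Mat79} and on closed manifolds with nonnegative Ricci curvature \cite{Jim84}. The latter condition also makes the isoperimetric profile concave \cite{BP86}. On dumbbells these statements fail, see \cite{Mat79,KS89}. We show that, for small $s$, no curvature condition is needed.

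\subsection{Main results and organization of the paper}

\mbox{}

\medskip
\noindent{\it Nonexistence of stable interfaces.}
Our main result is Theorem~\ref{thm:main}. There is $s_0=s_0(M)>0$ such that, for $s<s_0$ and for every $f\in C^1(\R)$, each bounded stable solution of
\begin{equation}\label{eq}
(-\Delta)^{s/2}u=f(u)\qquad\text{in }M
\end{equation}
is constant. Moreover, $M$ contains no smooth stable $s$-minimal hypersurface, and $\emptyset$ and $M$ are the only local minimizers of $\Per_s$.

\medskip
\noindent{\it Estimates for every order.}
For all $s\in(0,1)$ and $\beta<1/2$, bounded stable solutions of \eqref{eq} satisfy
\[
\|\nabla u\|_{L^1}+\|u-\bar u\|_{H^\beta}\le C\|u-\bar u\|_{L^1},
\]
where $\bar u$ is the mean of $u$ and $C$ is independent of $f$. This is Theorem~\ref{thm:all}. The $BV$ estimate of Cabr\'e, Cinti and Serra \cite{CCS} depends instead on the $L^\infty$ norm of $u$.

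\medskip
\noindent{\it Isoperimetric profile and first-order selection.}
Let $I_s(m):=\min\{\Per_s(E):|E|=m\}$. Theorem~\ref{thm:profile} shows that, for small $s$,
\[
I_s''\le-\frac{4}{s|M|}+C\qquad\text{in the sense of distributions},
\]
with the leading constant predicted by \eqref{zero}. Hence $I_s$ is strictly concave for $s<s_0$, and fractional Cheeger sets bisect the volume exactly. Theorem~\ref{thm:sel} identifies the next term of $I_s$, in the spirit of \cite{DLPPP26}, and shows that it is semiconcave.

\medskip
\noindent{\it The key inequality.}
We test stability with $|\nabla u|$, as in \cite{CH78,Mat79,SZ98}. Long-range interactions then produce a gain that is quadratic in the total variation. This idea is due to Cinti, Serra and Valdinoci \cite{CSV19}. On a closed manifold the gain has size $s^{-1}\|\nabla u\|_{L^1}^2$. Negative curvature produces a loss of size $\|u-\bar u\|^2_{H^{s/2}}$, which is much larger than the gain when $\nabla u$ concentrates.

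The new ingredient is Proposition~\ref{prop:mono}. It states that a gradient cannot concentrate more than a hypersurface does unless its direction oscillates. The second variation penalizes this oscillation, so the loss can be absorbed. This is done in Section~\ref{sec:key}. Sections~\ref{sec:stable} and~\ref{sec:iso} contain the applications, and Section~\ref{sec:local} explains why $s_0$ must depend on the metric.

\medskip
The constant $s_0$ is not explicit, and manifolds with boundary are not covered. The main open question at small order is whether stable cones in $\R^4$, $\R^5$ and $\R^6$ are flat, and we do not settle it here.

\section{Preliminaries}

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $-\Delta$, with orthonormal eigenfunctions $\varphi_k$, and let $P_t$ be the heat semigroup. We write
\[
u_k:=\int_Mu\varphi_k,\qquad [u]_r^2:=\sum_{k\ge1}\lambda_k^ru_k^2 .
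\]
The space $H^r$ consists of the functions $u\in L^2$ with $[u]_r<+\infty$. It embeds compactly in $L^2$ for $r>0$. For $s\in(0,2)$ we set $c_s:=\frac2s\Gamma(1-\frac s2)$ and
\begin{equation}\label{energy}
\E_s(u):=\frac12\iint(u(x)-u(y))^2K_s(x,y)
=\int_0^\infty\big(\|u\|_2^2-\langle u,P_tu\rangle\big)\frac{\ud t}{t^{1+s/2}}
=c_s[u]_{s/2}^2 .
\end{equation}
Thus $\Per_s(E)=\E_s(\chi_E)$. A solution of \eqref{eq} is \emph{stable} if
\begin{equation}\label{stab}
\E_s(\phi)\ge c_s\int_Mf'(u)\phi^2\qquad\text{for every }\phi\in H^{s/2}.
\end{equation}

Let $E$ be a smooth open set with nonempty boundary. Its nonlocal mean curvature is
\[
H_s(x):=\int_0^\infty\big(1-2P_t\chi_E(x)\big)\frac{\ud t}{t^{1+s/2}},\qquad x\in\partial E.
\]
We call $\partial E$ a \emph{stable $s$-minimal hypersurface} if $H_s\equiv0$ and the second derivative of $\Per_s$ along the flow of every smooth vector field is nonnegative at $E$. A measurable set $E$ with $\Per_s(E)<+\infty$ is a \emph{local minimizer} if there is $\eta>0$ such that $\Per_s(F)\ge\Per_s(E)$ whenever $|F\triangle E|\le\eta$.

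Fix $K\ge0$ with $\mathrm{Ric}\ge-K$. We use the following standard estimates for $0<t\le1$, see \cite{BGL}:
\begin{equation}\label{standard}
|\nabla P_tu|\le e^{Kt}P_t|\nabla u|,\qquad
\|\nabla P_tu\|_\infty\le\frac{C}{\sqrt t}\|u\|_\infty,\qquad
\|u-P_tu\|_1\le C\sqrt t\,|Du|(M).
\end{equation}
By the last one,
\begin{equation}\label{perper}
\Per_s(F)\le C(M,s)\big(1+|D\chi_F|(M)\big)\qquad\text{for }s\in(0,1).
\end{equation}

Let $d=d(x,y)$ be the distance, and let $r_0$ be a quarter of the injectivity radius. For $d<r_0$, let $\Pi:T_yM\to T_xM$ be parallel transport along the minimizing geodesic. We set
\[
g_t(x,y):=(4\pi t)^{-N/2}e^{-d^2/4t}\,\chi_{\{d<r_0\}},
\]
and we denote by $\vec p_t$ the heat kernel of the Hodge Laplacian on $1$-forms, which we identify with vector fields. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:kernel}
There is $C=C(M)$ such that, for $0<t\le1$ and for unit vectors $\xi\in T_xM$, $\zeta\in T_yM$,
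\begin{gather}
|p_t-g_t|+|\vec p_t-g_t\Pi|\le Ct\,(g_{2t}+1),\label{k1}\\
\nabla_x\nabla_yp_t(\xi,\zeta)\le\frac{g_t}{2t}+\frac Ct\,g_{2t}\big(1-\langle\xi,\Pi\zeta\rangle\big)+C(g_{2t}+1).\label{k2}
\end{gather}
\end{lemma}

\section{A lower bound for the instability}\label{sec:key}

Let $u\in BV(M)$. Write $Du=\nu\mu$ with $\mu=|Du|$ and $|\nu|=1$, and set $V:=\mu(M)^2$. For $t>0$ we define
\begin{align*}
a(t)&:=\iint p_t\ud\mu\ud\mu,&
e(t)&:=\int\langle\nabla P_tu,\nu\rangle\ud\mu=\sum_{k\ge1}\lambda_ke^{-\lambda_kt}u_k^2,\\
G(t)&:=\iint g_t\ud\mu\ud\mu,&
D(t)&:=\iint g_t\big(1-\langle\nu(x),\Pi\nu(y)\rangle\big)\ud\mu\ud\mu .
\end{align*}
All four are nonnegative. We say that $u$ is \emph{admissible} if $G(t)=O(t^{-1/2})$ as $t\to0^+$. This holds if $u\in H^1$, in which case $G$ is bounded, and if $u$ is the characteristic function of a smooth set. Admissibility only serves to make some integrals finite, and no constant below depends on it.

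The quantity that will appear in the second variation is
\begin{equation}\label{K}
\K_s(u):=\int_0^\infty\big(a(t)-e(t)\big)\frac{\ud t}{t^{1+s/2}} .
\end{equation}

\subsection{Monotonicity}
We first express Lemma~\ref{lem:kernel} in terms of these functions.

\begin{lemma}\label{lem:diff}
Let $R(t):=G(2t)+V$. For $0<t\le1$,
\begin{gather}
|a(t)-e(t)-D(t)|+|e(t)-G(t)+D(t)|\le Ct\,R(t),\label{d1}\\
-e'(t)\le\frac{G(t)}{2t}+\frac CtD(2t)+CR(t).\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
The exterior derivative commutes with the Hodge Laplacian, so that
\[
e(t)=\iint\langle\nu(x),\vec p_t(x,y)\nu(y)\rangle\ud\mu\ud\mu .
\]
Hence \eqref{d1} follows from \eqref{k1}. Since $\int\langle\nabla\varphi_k,\nu\rangle\ud\mu=\lambda_ku_k$, we also have
\[
-e'(t)=\sum_{k\ge1}\lambda_k^2e^{-\lambda_kt}u_k^2=\iint\nabla_x\nabla_yp_t\big(\nu(x),\nu(y)\big)\ud\mu\ud\mu ,
\]
and \eqref{d2} follows from \eqref{k2}.
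\end{proof}

\begin{rem}
If the terms containing $D$ and $R$ are dropped, Lemma~\ref{lem:diff} says that $\sqrt t\,G(t)$ is nondecreasing. This is the scaling of a hypersurface. No equation is involved, but it is essential that $\nu\mu$ is a gradient: a vector-valued Dirac mass has $D\equiv0$ and $G(t)\sim t^{-N/2}$.
\end{rem}

\begin{prop}\label{prop:mono}
Let $\beta\in(0,\frac12)$. There are $\delta_0\in(0,1)$ and $C_1>0$, depending only on $M$ and $\beta$, with the following property. For every $\delta\le\delta_0$ there is $C_\delta=C(M,\beta,\delta)$ such that every admissible $u$ satisfies
\begin{equation}\label{mono}
\int_0^\delta G(t)\frac{\ud t}{t^\beta}\le C_1\int_0^\delta D(t)\frac{\ud t}{t^\beta}+C_\delta V .
\end{equation}
\end{prop}

\begin{proof}
Denote the two integrals in \eqref{mono} by $X$ and $Y$. They are finite, because $u$ is admissible, $D\le2G$ and $\beta<\frac12$. Below, $C$ does not depend on $\delta$.

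For $t\ge\delta$, the functions $G$, $D$ and $e$ are bounded by $C_\delta V$. A change of variable therefore gives
\begin{equation}\label{double}
\int_0^\delta R(t)\frac{\ud t}{t^\beta}\le X+C_\delta V,\qquad
\int_0^\delta D(2t)\frac{\ud t}{t^\beta}\le Y+C_\delta V .
\end{equation}
By \eqref{d1} and \eqref{double},
\begin{equation}\label{m1}
X\le\int_0^\delta e(t)\frac{\ud t}{t^\beta}+Y+C\delta X+C_\delta V .
\end{equation}
Again by \eqref{d1}, $e(t)=O(t^{-1/2})$, so $t^{1-\beta}e(t)\to0$ as $t\to0^+$. Integrating by parts and using \eqref{d2} and \eqref{double}, we obtain
\begin{equation}\label{m2}
(1-\beta)\int_0^\delta e(t)\frac{\ud t}{t^\beta}
=\delta^{1-\beta}e(\delta)-\int_0^\delta e'(t)\,t^{1-\beta}\ud t
\le\frac X2+CY+C\delta X+C_\delta V .
\end{equation}
By \eqref{m1} and \eqref{m2},
\[
\Big(\frac12-\beta-C\delta\Big)X\le CY+C_\delta V .
\]
It is enough to choose $\delta_0$ so that $C\delta_0\le\frac12(\frac12-\beta)$.
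\end{proof}

\subsection{Lower bound}
All our results are deduced from the following inequality.

\begin{thm}\label{thm:key}
Let $\beta\in(0,\frac12)$. There are $C_*,c_*>0$, depending only on $M$ and $\beta$, such that for every $s\in(0,2\beta]$ and every admissible $u$ the integral \eqref{K} is well defined in $(-\infty,+\infty]$, and
\begin{equation}\label{key}
\K_s(u)\ge\kappa_s\,|Du|(M)^2+c_*[u]_\beta^2,\qquad\text{where}\quad\kappa_s:=\frac2{s|M|}-C_* .
\end{equation}
\end{thm}

\begin{proof}
Let $\delta\le\delta_0$, and let $X,Y$ be as in the previous proof. For $t\le\delta$ we have $t^{-s/2}\le t^{-\beta}$ and $t^{-1-s/2}\ge\delta^{\beta-1}t^{-\beta}$. By \eqref{d1} and \eqref{double}, the negative part of the integrand in \eqref{K} is integrable on $(0,\delta)$, and
\[
\int_0^\delta(a-e)\frac{\ud t}{t^{1+s/2}}\ge\delta^{\beta-1}Y-C_2X-C_\delta V
\]
with $C_2$ independent of $\delta$ and $s$. We now fix $\delta$ so small that $\delta^{\beta-1}\ge C_1(C_2+1)$. Then Proposition~\ref{prop:mono} yields
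\begin{equation}\label{short}
\int_0^\delta(a-e)\frac{\ud t}{t^{1+s/2}}\ge X-CV ,
\end{equation}
where from now on $C$ depends only on $M$ and $\beta$. Moreover, by \eqref{d1} and \eqref{double},
\begin{equation}\label{sob}
CX+CV\ge\int_0^\delta e(t)\frac{\ud t}{t^\beta}
=\sum_{k\ge1}\lambda_k^\beta u_k^2\int_0^{\lambda_k\delta}e^{-\tau}\frac{\ud\tau}{\tau^\beta}\ge\frac1C[u]_\beta^2 .
\end{equation}

We turn to large times. Keeping only the constant eigenfunction, we get
\begin{equation}\label{alow}
a(t)=\sum_{k\ge0}e^{-\lambda_kt}\Big(\int\varphi_k\ud\mu\Big)^2\ge\frac V{|M|} .
\end{equation}
On the other hand, $e(t)\le e^{-\lambda_1(t-\delta)}e(\delta)\le Ce^{-\lambda_1t}V$ for $t\ge\delta$. Since $\delta<1$, it follows that
\begin{equation}\label{long}
\int_\delta^\infty(a-e)\frac{\ud t}{t^{1+s/2}}\ge\frac{2V}{s|M|}-CV .
\end{equation}
Summing \eqref{short} and \eqref{long} and using \eqref{sob}, we obtain \eqref{key}.
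\end{proof}

With $C_*$ corresponding to $\beta=\frac14$, we define
\begin{equation}\label{s0}
s_0:=\min\Big\{\frac12,\ \frac2{C_*|M|}\Big\},
\end{equation}
so that $\kappa_s>0$ for $s<s_0$.

\section{Stable solutions and stable interfaces}\label{sec:stable}

\subsection{Second variations}
We identify $-\K_s$ with a second variation, first for functions and then for sets.

\begin{lemma}\label{lem:fun}
Let $s\in(0,1)$, let $f\in C^1(\R)$ have bounded derivative, and let $h\in C^\infty(M)$. If $u\in L^2$ solves $(-\Delta)^{s/2}u=f(u)+h$, then $u\in H^{1+s}$, $|\nabla u|\in H^{s/2}$, and
\begin{equation}\label{secfun}
\E_s(|\nabla u|)-c_s\int_Mf'(u)|\nabla u|^2=-\K_s(u)+c_s\int_M\langle\nabla h,\nabla u\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Composition with a Lipschitz function preserves $H^r$ for $r\in[0,1]$; for $0<r<1$ this follows from \eqref{energy}. So $u\in H^r$ with $r\le1$ implies $u\in H^{r+s}$, and finitely many steps give $u\in H^{1+s}$. In particular $u$ is admissible.

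We multiply the identity $\lambda_k^{s/2}u_k=(f(u)+h)_k$ by $c_s\lambda_ku_k$ and sum over $k$. This gives
\[
c_s\int_M\big(f'(u)|\nabla u|^2+\langle\nabla h,\nabla u\rangle\big)=c_s[u]^2_{1+s/2}
=\int_0^\infty\big(\|\nabla u\|_2^2-e(t)\big)\frac{\ud t}{t^{1+s/2}}<+\infty .
\]
By \eqref{energy},
\[
\E_s(|\nabla u|)=\int_0^\infty\big(\|\nabla u\|_2^2-a(t)\big)\frac{\ud t}{t^{1+s/2}}\in[0,+\infty].
\]
Subtracting, we get \eqref{secfun}. Finally, $\K_s(u)>-\infty$ by Theorem~\ref{thm:key}, so $\E_s(|\nabla u|)$ is finite.
\end{proof}

\begin{lemma}\label{lem:set}
Let $s\in(0,1)$ and let $E$ be a smooth open set with nonempty boundary. Let $E_r$ be the set where the signed distance from $\partial E$, negative in $E$, is less than $r$. Then $r\mapsto\Per_s(E_r)$ is of class $C^2$ near zero, and
\[
\frac{\mathrm d^2}{\mathrm dr^2}\Big|_{r=0}\Per_s(E_r)=\int_{\partial E}H\,H_s-2\K_s(\chi_E),
\]
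where $H$ is the divergence of the outer unit normal $n$.
\end{lemma}

\begin{proof}
Let $\chi_r:=\chi_{E_r}$ and $q_t(r):=|E_r|-\langle\chi_r,P_t\chi_r\rangle$, so that $\Per_s(E_r)=\int_0^\infty q_t(r)\,t^{-1-s/2}\ud t$. Denote by $a_r,e_r,G_r,D_r$ the functions associated with $\chi_r$. Since $D\chi_r=-n\,\mathcal H^{N-1}|_{\partial E_r}$, we have $e_r(t)=-\int_{\partial E_r}\partial_nP_t\chi_r$. Hence
\[
q_t'(r)=\int_{\partial E_r}(1-2P_t\chi_r),\qquad
q_t''(r)=\int_{\partial E_r}H\,(1-2P_t\chi_r)-2\big(a_r(t)-e_r(t)\big).
\]
It remains to justify differentiation under the integral in $t$. For $t\ge1$, both derivatives are bounded. For $t\le1$ we claim that they are $O(\sqrt t)$, uniformly for small $r$. This suffices because $s<1$.

In normal coordinates $z$ at a point of $\partial E_r$, the set $E_r$ differs from a half-space by a subset of $\{|z_N|\le C|z|^2\}$. By \eqref{k1}, this gives $|1-2P_t\chi_r|\le C\sqrt t$ on $\partial E_r$. Moreover, $G_r(t)\le C/\sqrt t$ and $1-\langle n(x),\Pi n(y)\rangle\le Cd^2$. Thus $D_r(t)\le C\sqrt t$, and $|a_r-e_r|\le C\sqrt t$ by \eqref{d1}. The claim follows.
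\end{proof}

\subsection{Nonexistence for small orders}
To treat sets without regularity we approximate $\Per_s$ by Allen--Cahn energies, as in \cite{KS89}. For $\ep>0$ let
\begin{equation}\label{AC}
\J_\ep(u):=\E_s(u)+\frac1\ep\int_MW(u),\qquad W(\tau):=\frac{\tau^2(1-\tau)^2}{1+\tau^4},\qquad f_\ep:=-\frac{W'}{2\ep c_s}.
\end{equation}
The derivatives of $W$ are bounded. Hence, for $u,\phi\in H^{s/2}$, the map $\tau\mapsto\J_\ep(u+\tau\phi)$ is of class $C^2$, and the coefficient of $\tau^2$ in its expansion at zero is
\begin{equation}\label{coef}
\E_s(\phi)-c_s\int_Mf_\ep'(u)\phi^2 .
\end{equation}
Suppose that $\J_\ep(u_\ep)$ and $\|u_\ep\|_2$ stay bounded as $\ep\to0^+$. By the compactness of $H^{s/2}$ in $L^2$ and Fatou's Lemma, along a subsequence
\begin{equation}\label{lsc}
u_\ep\to\chi_F\ \text{ in }L^2\text{ for some set }F,\qquad\Per_s(F)\le\liminf\J_\ep(u_\ep).
\end{equation}

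\begin{thm}\label{thm:main}
Let $s_0$ be defined in \eqref{s0} and let $0<s<s_0$. Then the following statements hold.
\begin{itemize}
\item[(i)] For every $f\in C^1(\R)$, every bounded stable solution of \eqref{eq} is constant.
\item[(ii)] There is no smooth stable $s$-minimal hypersurface in $M$.
\item[(iii)] If $E$ is a local minimizer of $\Per_s$, then $|E|=0$ or $|E|=|M|$.
\end{itemize}
\end{thm}

\begin{proof}
We first prove (i). Modifying $f$ outside an interval that contains the range of $u$, we may assume that $f'$ is bounded. By \eqref{stab} with $\phi=|\nabla u|$ and by Lemma~\ref{lem:fun} with $h=0$, we have $\K_s(u)\le0$. Since $\kappa_s>0$, inequality \eqref{key} gives $\nabla u=0$.

To prove (ii), observe that the sets $E_r$ of Lemma~\ref{lem:set} are generated, for small $r$, by the flow of a smooth vector field. If $H_s\equiv0$, the second variation along this flow is
\[
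-2\K_s(\chi_E)\le-2\kappa_s\,\mathcal H^{N-1}(\partial E)^2<0 .
\]

We now prove (iii). Let $\eta$ be as in the definition of local minimizer. Let $u_\ep$ minimize
\[
\J_\ep(u)+\Psi(u),\qquad\Psi(u):=\|P_1(u-\chi_E)\|_2^4,
\]
among the functions with $\|u-\chi_E\|_2^2\le\eta$. A minimizer exists by the Direct Method, and its energy is at most $\Per_s(E)$. By \eqref{lsc}, every limit point of $u_\ep$ is a function $\chi_F$ with
\[
|F\triangle E|\le\eta,\qquad\Per_s(F)+\Psi(\chi_F)\le\Per_s(E).
\]
Local minimality gives $\Psi(\chi_F)=0$. As $P_1$ is injective, $F=E$. Hence $w_\ep:=u_\ep-\chi_E\to0$ in $L^2$, and the constraint is not active for small $\ep$.

Set $\theta_\ep:=\|P_1w_\ep\|_2^2\to0$. We have
\[
\Psi(u_\ep+\tau\phi)=\big(\theta_\ep+2\tau\langle P_1w_\ep,P_1\phi\rangle+\tau^2\|P_1\phi\|_2^2\big)^2 .
\]
The Euler--Lagrange equation is therefore
\[
(-\Delta)^{s/2}u_\ep=f_\ep(u_\ep)+h_\ep,\qquad h_\ep:=-\frac{2\theta_\ep}{c_s}P_2w_\ep,
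\]
and $\|\nabla h_\ep\|_\infty\to0$. The coefficient of $\tau^2$ in $\Psi(u_\ep+\tau\phi)$ is at most $6\theta_\ep\|P_1\phi\|_2^2\le C\theta_\ep\|\phi\|_1^2$. We take $\phi=|\nabla u_\ep|$. By minimality, \eqref{coef}, Lemma~\ref{lem:fun} and \eqref{key},
\[
0\le-(\kappa_s-C\theta_\ep)\|\nabla u_\ep\|_1^2+c_s\|\nabla h_\ep\|_\infty\|\nabla u_\ep\|_1 .
\]
It follows that $\|\nabla u_\ep\|_1\to0$, so $\chi_E$ is constant.
\end{proof}

\subsection{Estimates for every order}
When $\kappa_s$ is negative, the second term in \eqref{key} still gives information.

\begin{thm}\label{thm:all}
Let $s\in(0,1)$ and $\beta\in(0,\frac12)$. There is $C=C(M,s,\beta)$ such that, for every $f\in C^1(\R)$, every bounded stable solution of \eqref{eq} satisfies
\[
\|\nabla u\|_1+[u]_\beta\le C\|u-\bar u\|_1 .
\]
\end{thm}

\begin{proof}
We may assume that $\beta>s/2$. As in the proof of Theorem~\ref{thm:main}(i), $\K_s(u)\le0$. By \eqref{key},
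\begin{equation}\label{a1}
[u]_\beta^2\le CV .
\end{equation}
The first inequality in \eqref{standard} gives $e(t)\le e^{Kt}a(t)$, whence $a(t)-e(t)\ge-Kt\,e(t)$ for $t\le1$. Using \eqref{alow} for $t\ge1$, we deduce from $\K_s(u)\le0$ that
\begin{equation}\label{a2}
\frac{2V}{s|M|}\le K\int_0^1e(t)\frac{\ud t}{t^{s/2}}+\int_1^\infty e(t)\ud t\le C[u]_{s/2}^2 .
\end{equation}
For every $\Lambda>0$, separating the eigenvalues above and below $\Lambda$,
\[
[u]_{s/2}^2\le\Lambda^{s/2-\beta}[u]_\beta^2+C(M,\Lambda)\|u-\bar u\|_1^2 .
\]
We insert this in \eqref{a2}, use \eqref{a1} and choose $\Lambda$ large. This gives $V\le C\|u-\bar u\|_1^2$, and \eqref{a1} concludes the proof.
\end{proof}

\section{Isoperimetric problems and first-order selection}\label{sec:iso}

\subsection{Concavity of the profile}
The sublevel sets of a fixed Morse function attain every volume and have equibounded perimeter. By \eqref{perper}, $I_s$ is bounded on $[0,|M|]$, and the minimum defining it is attained by the Direct Method.

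\begin{thm}\label{thm:profile}
Let $\beta$ and $\kappa_s$ be as in Theorem~\ref{thm:key}, and let $s\in(0,2\beta]$. Then
\[
m\mapsto I_s(m)+\kappa_sm^2\quad\text{is concave on }[0,|M|].
\]
In particular, $I_s$ is strictly concave for $s<s_0$.
\end{thm}

\begin{proof}
Recalling \eqref{AC}, we set
\[
I_{s,\ep}(m):=\min\Big\{\J_\ep(u):\int_Mu=m\Big\}.
\]
Then $I_{s,\ep}\le I_s$, and $I_{s,\ep}\to I_s$ pointwise as $\ep\to0^+$ by \eqref{lsc}. Adding constants to competitors shows that $I_{s,\ep}$ is Lipschitz continuous.

Fix a compact interval $L\subset(0,|M|)$. The constant function with integral $m\in L$ has energy at least $c(L)/\ep$, with $c(L)>0$. Hence, for small $\ep$ and for every $m\in L$, a minimizer $u$ for $I_{s,\ep}(m)$ is not constant. It solves $(-\Delta)^{s/2}u=f_\ep(u)+h$, where $h$ is a constant.

We use the competitors $u+\ell\phi$ with $\phi:=|\nabla u|/\|\nabla u\|_1$, whose integral is $m+\ell$. By Lemma~\ref{lem:fun} and \eqref{key}, the quantity \eqref{coef} is at most $-\kappa_s$. Therefore
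\[
I_{s,\ep}(m+\ell)+I_{s,\ep}(m-\ell)-2I_{s,\ep}(m)\le-2\kappa_s\ell^2+o(\ell^2)\qquad\text{as }\ell\to0 .
\]
A continuous function whose upper symmetric second derivative is everywhere nonpositive is concave. So $I_{s,\ep}+\kappa_sm^2$ is concave on $L$. Letting $\ep\to0^+$ and exhausting $(0,|M|)$, we obtain the claim in the open interval. It extends to the endpoints because $I_s\ge0$ and $I_s(0)=I_s(|M|)=0$.
\end{proof}

\begin{corollary}
If $s<s_0$, every minimizer of $\Per_s(E)/\min\{|E|,|M\setminus E|\}$ among the sets with $0<|E|<|M|$ has volume $|M|/2$.
\end{corollary}

\begin{proof}
By strict concavity and $I_s(0)=0$, the quotient $I_s(m)/m$ is strictly decreasing. Moreover, $I_s(m)=I_s(|M|-m)$.
\end{proof}

\subsection{The first-order profile}
Let $\gamma$ be Euler's constant. We define
\[
\Per_0(E):=\sum_{k\ge1}(\gamma+\log\lambda_k)(\chi_E)_k^2,\qquad I_0(m):=\inf\{\Per_0(E):|E|=m\}.
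\]
This functional plays on $M$ the role of the first-order limit in \cite{DLPPP26}.

\begin{thm}\label{thm:sel}
As $s\to0^+$,
\[
J_s(m):=I_s(m)-\frac{2m(|M|-m)}{s|M|}\longrightarrow I_0(m)\qquad\text{locally uniformly in }(0,|M|),
\]
and $I_0(m)-C_*m^2$ is concave in $(0,|M|)$. If $s_j\to0^+$ and $E_j$ is a minimizer for $I_{s_j}(m)$, then a subsequence of $E_j$ converges in $L^1$ to a minimizer for $I_0(m)$.
\end{thm}

\begin{proof}
If $|E|=m$, then $\sum_{k\ge1}(\chi_E)_k^2=m(|M|-m)/|M|$. Hence
\begin{equation}\label{ren}
\Per_s(E)-\frac{2m(|M|-m)}{s|M|}=\sum_{k\ge1}\Big(c_s\lambda_k^{s/2}-\frac2s\Big)(\chi_E)_k^2 .
\end{equation}
The function $\sigma\mapsto\Gamma(1-\sigma)\lambda^\sigma=\int_0^\infty e^{-\tau}(\lambda/\tau)^\sigma\ud\tau$ is convex and equals $1$ at $\sigma=0$. So the coefficients in \eqref{ren} decrease to $\gamma+\log\lambda_k$ as $s\downarrow0$, and $J_s$ decreases to a function $J\ge I_0>-\infty$.

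By Theorem~\ref{thm:profile} with $\beta=\frac14$, the function $J_s(m)-C_*m^2$ is concave for $s\le\frac12$. The same then holds for $J$. Thus $J$ is continuous in $(0,|M|)$, and the convergence is locally uniform there.

We show that $J\le I_0$. For a smooth set $F$, monotone convergence in \eqref{ren} gives $J(|F|)\le\Per_0(F)$. Since $J$ is continuous, it is enough to approximate every $E$ with $\Per_0(E)<+\infty$ by smooth sets in the norm
\[
\|v\|_*^2:=\sum_{k\ge0}\log(2+\lambda_k)\,v_k^2 .
\]
Let $t$ be small. By \eqref{standard}, the coarea formula and Sard's Theorem, there is $\tau\in(\frac13,\frac23)$ such that $F_t:=\{P_t\chi_E>\tau\}$ is smooth and has perimeter at most $C/\sqrt t$. By \eqref{perper}, $[\chi_{F_t}]_{1/4}^2\le C/\sqrt t$. Therefore
\[
\sum_{\lambda_k>t^{-4}}\log(2+\lambda_k)(\chi_{F_t})_k^2\le Ct\log\frac1t\,[\chi_{F_t}]_{1/4}^2\longrightarrow0 .
\]
The same tail for $\chi_E$ also tends to zero. For the remaining frequencies we note that
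\[
|F_t\triangle E|\le3\|\chi_E-P_t\chi_E\|_1=6\sum_{k\ge1}(1-e^{-\lambda_kt})(\chi_E)_k^2
\]
and that $(1-e^{-\lambda t})\log\frac1t\le C\log(2+\lambda)$. By Dominated Convergence, $\log(2+t^{-4})|F_t\triangle E|\to0$. Hence $\|\chi_{F_t}-\chi_E\|_*\to0$, and $J=I_0$.

Finally, $\Per_0(E_j)\le J_{s_j}(m)\to I_0(m)$. Since $\log\lambda_k\to+\infty$, the functions $\chi_{E_j}$ are relatively compact in $L^2$. Every limit point is a minimizer for $I_0(m)$ by lower semicontinuity.
\end{proof}

\section{Comparison with the local regime}\label{sec:local}

If $\mathrm{Ric}\ge0$, we may take $K=0$ in \eqref{standard}. Then $a\ge e$ at all times, and \eqref{alow} gives $\K_s(u)>0$ for every nonconstant $u\in H^1$ and every $s\in(0,1)$. This is the fractional form of the argument of \cite{CH78,Mat79,Jim84}. Theorem~\ref{thm:main} shows that a small order has the same effect as nonnegative curvature.

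The threshold cannot be independent of the metric. We only sketch the reason, which is Matano's argument \cite{Mat79} and is not used above. Fix $s$ and consider dumbbell metrics of unit volume whose neck collapses while $\lambda_2$ stays away from zero. There are functions $w$, equal to $0$ and to $1$ on the two halves, with $\J_1(w)\to0$. A function of small energy near $w$ is close to the span of $1$ and $w$, and its values are mostly close to $0$ or $1$. Hence $\J_1$ is bounded away from zero on the $L^2$-sphere of radius $\frac14$ around $w$. Minimizing inside this sphere gives a nonconstant stable solution.

Thus, for a fixed order, a thin enough neck carries a stable interface. For a fixed neck, however thin, all stable interfaces disappear when the order is small enough.

\appendix
\section{Proof of Lemma \ref{lem:kernel}}\label{app}

We apply the short-time expansion of heat kernels \cite[Theorems 2.26 and 2.30]{BGV} to the Laplacian on functions and on $1$-forms, with sufficiently many terms. For $0<t\le1$, it gives on $\{d<r_0\}$
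\[
p_t=g_t\,(\vartheta+tb_t)+O(t),\qquad\vec p_t=g_t\,(\vartheta\,\Pi+t\vec b_t)+O(t).
\]
Here the remainders are estimated in $C^2$, and $b_t,\vec b_t$ are bounded in $C^2$ uniformly in $t$. The function $\vartheta$ is smooth, with $\vartheta=1+O(d^2)$ and $\nabla\vartheta=O(d)$. On $\{d\ge r_0\}$ both kernels are $O(t)$ in $C^2$. We also use the elementary bound
\begin{equation}\label{gauss}
(d^2/t)^jg_t\le C_j\,g_{2t}\qquad\text{for }j\ge0 .
\end{equation}
Estimate \eqref{k1} follows at once.

To prove \eqref{k2}, we may assume that $d<r_0$. Let $v:=\exp_x^{-1}y$. By the first variation of length and the expansion of Jacobi fields,
\[
\nabla_xd^2=-2v,\qquad\langle\nabla_yd^2,\zeta\rangle=2\langle v,\Pi\zeta\rangle,\qquad
\nabla_x\nabla_yd^2(\xi,\zeta)=-2\langle\xi,\Pi\zeta\rangle+O(d^2).
\]
Consequently,
\[
\nabla_x\nabla_yg_t(\xi,\zeta)=g_t\Big(\frac{\langle\xi,\Pi\zeta\rangle+O(d^2)}{2t}-\frac{\langle\xi,v\rangle\langle\Pi\zeta,v\rangle}{4t^2}\Big).
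\]
We have $\vartheta+tb_t=1+O(d^2+t)$. The first derivatives of this factor are $O(d+t)$, its second derivatives are bounded, and $|\nabla g_t|\le Cd\,g_t/t$. By the Leibniz rule and \eqref{gauss},
\[
\nabla_x\nabla_yp_t(\xi,\zeta)=g_t\Big(\frac{\langle\xi,\Pi\zeta\rangle}{2t}-\frac{\langle\xi,v\rangle\langle\Pi\zeta,v\rangle}{4t^2}\Big)+O(g_{2t}+1).
\]
Finally, $\langle\xi,\Pi\zeta\rangle\le1$ and
\[
-\langle\xi,v\rangle\langle\Pi\zeta,v\rangle\le\frac14\langle\xi-\Pi\zeta,v\rangle^2\le\frac{d^2}2\big(1-\langle\xi,\Pi\zeta\rangle\big).
\]
Using \eqref{gauss} once more, we obtain \eqref{k2}. \qed

\end{document}
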